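# FREQUENCY SELECTION AT THE EDGES OF WAVE PACKETS IN THE NONLINEAR DISORDERED KLEIN-GORDON LATTICE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frequency map computations for the one-dimensional disordered Klein-Gordon lattice have shown that oscillators at the edges of a chaotic wave packet keep their fundamental frequencies, and that the most populated frequencies lie near the middle of the linear band. We prove an asymptotic form of this locking and identify the locked frequency. The results hold for almost every disorder realization, for initially localized excitations of any energy and for all large times, however chaotic the core may be. Beyond a logarithmic distance $d$ from the front, the motion consists of the frequencies with the smallest inverse localization length $\gamma_*$, up to an error exponentially smaller than $e^{-\gamma_*d}$. Far ahead of any sub-ballistic front the amplitude equals $e^{-(\gamma_*+o(1))d}$, so the core cannot suppress these frequencies. This lower bound uses a weak single-hump condition on the localization length of the linear chain. We verify the condition for disorder strength $W\ge11$, and it is not needed, at any $W$, for single-site excitations of small energy. For large $W$ the selected frequency is exactly $\sqrt{1+2/W}/2\pi$.

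## 1. Introduction

The disordered Klein-Gordon (DKG) chain is a standard model for the effect of nonlinearity on Anderson localization [Anderson, 1958]. In simulations, the second moment of an initially localized energy distribution grows like $t^{1/3}$ in the *weak chaos* regime and like $t^{1/2}$ in the *strong chaos* regime. In the *selftrapping* regime part of the energy stays behind [Kopidakis et al., 2008; Flach et al., 2009; Laptyeva et al., 2010]. Computations of Lyapunov exponents indicate that the spreading is chaotic [Skokos et al., 2013; Senyange et al., 2018].

Skokos, Gerlach and Flach [2021] resolved this chaos in space by frequency map analysis (FMA) [Laskar, 1993, 1999]. For individual realizations and times up to $10^9$, they found that fundamental frequencies wander in the core and stay locked at the edges, which they classified as regular. They also found that many sites share a few frequencies near $0.19$ when $W=4$.

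Rigorous work on such chains has addressed other questions. Fröhlich et al. [1986] and Bourgain and Wang [2008] constructed special regular solutions. Wang and Zhang [2009] and Cong et al. [2021] proved localization for long finite times at small coupling and nonlinearity. De Roeck et al. [2023] bounded transport in the weakly anharmonic DKG chain at equilibrium. For a chain without harmonic coupling, De Roeck et al. [2025] proved that the peak of a packet of any energy decays more slowly than every power of time. None of these works determines the frequencies or the exact decay rate at the edges of a general packet.

For *linear* chains, the idea that tails are dominated by the least localized modes is known. It underlies the energy profiles of Lepri et al. [2010] and the sharp eigenfunction correlator bound of Macera and Sodin [2022]. In the nonlinear chain the tail is driven by a core whose motion is unknown and depends on the disorder in the tail. The cubic force also mixes frequencies, and it could cancel the least localized component.

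The aim of this paper is to overcome these two difficulties. We show that the edge acts as an exponentially selective filter for every signal the core can produce. We then exclude cancellation by an analytic continuation argument. Together these steps give the amplitude and the fundamental frequency of the far edge.

Section 2 introduces the model and the linear facts we use. Section 3 states and proves the results, and Sec. 4 discusses their meaning and limits.

## 2. Lattice model and analytical techniques

We consider the Hamiltonian

$$H=\sum_{i\in\mathbb Z}\left[\frac{p_i^2}{2}+\frac{\tilde\epsilon_i}{2}q_i^2+\frac{q_i^4}{4}+\frac{1}{2W}(q_{i+1}-q_i)^2\right],\tag{1}$$

with independent $\tilde\epsilon_i$, uniform on $[\frac12,\frac32]$. With $\kappa=1/W$, the equations of motion are

$$\ddot q_i+(Aq)_i+q_i^3=0,\qquad (Aq)_i=(\tilde\epsilon_i+2\kappa)q_i-\kappa(q_{i-1}+q_{i+1}).\tag{2}$$

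The spectrum of $A$, and of its restriction $A_I$ to any interval $I$, lies in the band $[\frac12,\frac32+4\kappa]$.

Initially, finitely many sites are excited, with total energy $E>0$. Energy conservation gives $q_i^2\le4E$ at all times. A *single-site excitation* has $p_0=\sqrt{2E}$ as its only nonzero initial coordinate. We label the rightmost excited site by $0$ and treat the right edge; the left edge follows by reflection. For $x\ge1$ we set $q_x(t)=0$ when $t<0$.

For an integer time $T$, define the amplitudes and the *front* by

$$M_j=\max_{0\le t\le T}|q_j(t)|,\qquad R=R(T)=\min\{r\ge0:\ M_j\le1/T\text{ for all }j\ge r\}.\tag{3}$$

The letters $C,c$ denote positive constants that may change from line to line.

### 2.1. Fundamental frequencies

A window of length $\tau$ and order $m\ge1$ is the function $\chi(t)=\cos^{2m}(\pi(t-t_0)/\tau)$ on $|t-t_0|\le\tau/2$, extended by zero [Laskar, 1999]. The usual Hanning window has $m=1$. The *fundamental frequency* of site $x$ in this window is $f=\omega/2\pi$, where $\omega\ge0$ is any maximizer of $|\phi|$ for

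$$\phi(\omega)=\int\chi(t)\,q_x(t)\,e^{-i\omega t}\,dt.\tag{4}$$

### 2.2. The linear chain

Let $\rho$ be the density of states of $A$. It is symmetric about $1+2\kappa$, and $\rho\le1$ by Wegner's estimate. For $s=\sigma+i\omega$ with $\sigma\ge0$, put

$$g(s)=\int\ln\frac{|\lambda+s^2|}{\kappa}\,\rho(\lambda)\,d\lambda,\qquad\gamma(\omega)=g(i\omega).\tag{5}$$

The function $g$ is continuous. It increases with $\sigma$, because $\lambda+s^2=(s-i\sqrt\lambda)(s+i\sqrt\lambda)$. By the Thouless formula $\gamma$ is the inverse localization length, and by Furstenberg's theorem it is positive. See Carmona and Lacroix [1990] or Aizenman and Warzel [2015] for these facts.

Let $\gamma_*=\min\gamma>0$ and $\Omega_*=\{\omega\in\mathbb R:\gamma(\omega)=\gamma_*\}$. By (5), $\gamma$ increases as $\omega^2$ moves away from the band, so the squares of the minimizers lie in the band. Let $\Omega(\delta)$ be the closed $\delta$-neighborhood of $\Omega_*$, and put

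$$\tilde\gamma=\min(\gamma,2\gamma_*),\qquad\Delta=\inf_{\omega\notin\Omega(\delta)}\tilde\gamma(\omega)-\gamma_*\in(0,\gamma_*].$$

We also need the number

$$\Gamma=\sup_{0\le\omega_1\le\omega\le\omega_2}\frac{\gamma(\omega)}{\max\{\gamma(\omega_1),\gamma(\omega_2)\}}.\tag{6}$$

It depends only on $W$, and equals $1$ if the localization length has a single hump for $\omega\ge0$.

Write $G_I(s)=(A_I+s^2)^{-1}$ and $\Pi_I(s)=\det[(A_I+s^2)/\kappa]$, with $\Pi_\emptyset=1$. We use three known facts.

**(F1)** For every $\eta>0$, uniformly for $\omega$ in a compact set,
$$\mathbb P\{|\Pi_I(i\omega)|\le e^{(\gamma(\omega)-\eta)|I|}\}\le Ce^{-c|I|}$$
[Tsay, 1999; Jitomirskaya & Zhu, 2019].

**(F2)** Almost surely, $\ln|\Pi_I(s)|=|I|g(s)+o(x)$ as $x\to\infty$, uniformly over intervals $I\subset[1,x]$ and over $s$ in compact subsets of $\{\sigma>0\}$. This follows by approximating $\ln|\lambda+s^2|$ by polynomials in $\lambda$ and applying the ergodic theorem to their traces.

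**(F3)** For fixed $\sigma>0$, the Combes-Thomas bound $|G_I(x,y;s)|\le Ce^{-c|x-y|}$ holds uniformly in $I$, $\omega$ and the disorder.

Large frequencies need no probability. For any $\beta$, each factor of the determinant exceeds $e^\beta$ in modulus once $|\omega|$ is large, so that $|\Pi_I(s)|\ge e^{\beta|I|}$.

The factorization of $\lambda+s^2$ gives $\|G_I(s)\|\le C\sigma^{-1}(1+\omega^2)^{-1}$ for $0<\sigma\le1$. Let $J$ be a finite interval with left endpoint $j$. For $y<x$ in $J$, two applications of the resolvent identity give
$$G_J(x,y)=\kappa\,G_{[j,x-1]}(y,y)\,G_J(x,x)/\Pi_{[y+1,x-1]}.$$
Hence

$$|G_J(x,y;s)|\le\frac{C\sigma^{-2}}{(1+\omega^2)\,|\Pi_{[y+1,x-1]}(s)|}.\tag{7}$$

The three-term recurrence for the determinants gives

$$G_J(x,y)=\Pi_{[j,y-1]}\,G_J(x,j)\qquad(j\le y\le x).\tag{8}$$

### 2.3. The edge as a driven linear system

Let $u_j(t)=\sup_{i\ge j}|q_i(t)|$ and $c_E^2=\frac32+4\kappa+4E$. For $i\ge j\ge1$, Eq. (2) gives $|\ddot q_i|\le c_E^2u_{j-1}$, with zero initial data. By induction,

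$$u_j(t)\le2\sqrt E\,\frac{(c_Et)^{2j}}{(2j)!}.\tag{9}$$

Thus $R=O(T)$. With $X=T^2$, we also have $M_j\le T^{-j}$ for $j\ge X$ and large $T$.

On $J=[r+1,X]$, with $r\ge0$, we regard

$$S_y=\kappa q_r\,\delta_{y,r+1}+\kappa q_{X+1}\,\delta_{y,X}-q_y^3$$

as an external force, which we switch off after time $T$. For $t\le T$,

$$q_x(t)=\sum_{y\in J}\int_0^tU_{xy}(t-t')S_y(t')\,dt',\qquad U(t)=\frac{\sin(t\sqrt{A_J})}{\sqrt{A_J}}.\tag{10}$$

The right side is defined for all $t\ge0$ and is bounded by a power of $T$. We denote its Laplace transform by $\hat q_x$, so that

$$\hat q_x(s)=\sum_{y\in J}G_J(x,y;s)\hat S_y(s),\qquad q_x(t)=\frac1{2\pi}\int e^{st}\hat q_x(s)\,d\omega\quad(t\le T).\tag{11}$$

## 3. Analytical results

**Theorem 1.** *Fix $W>0$, $\delta\in(0,1)$ and $0<\eta\le\min(\Delta,1)/7$. For almost every disorder realization and every initial condition of Sec. 2, there is a constant $C_*$ with the following property. Let $T$ be large, and let $x=R(T)+d$ be any site with*
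$$C_*\ln T\le d\le T/C_*.$$

**(a) Filtering.** *We have $M_x\le e^{-(\gamma_*-\eta)d}$. There is a function $Z$ with $|Z|\le e^{-(\gamma_*-\eta)d}$, whose Fourier transform is supported in $\Omega(\delta)$, such that*
$$|q_x(t)-e^{t/T}Z(t)|\le e^{-(\gamma_*+6\eta)d}\qquad(|t|\le T).\tag{12}$$

**(b) Locking.** *Take a window with $12m/\delta\le\tau\le T$ whose enlargement by $12d/\delta$ on each side lies in $[-T,T]$. Let $a=\max\chi|q_x|$, and let $a_+$ be the maximum of $|q_x|$ on the enlarged window. If*
$$a>C_*\tau\left(\frac{12m}{\delta\tau}\right)^{2m}a_++e^{-(\gamma_*+5\eta)d},\tag{13}$$
*then the fundamental frequency satisfies $2\pi f\in\Omega(3\delta)$.*

**(c) No cancellation.** *If $\Gamma<3$ and $d\ge C_*R(T)$, then*
$$\max_{0\le t\le C_*d}|q_x(t)|\ge e^{-(\gamma_*+\eta)d}.\tag{14}$$
*For single-site excitations with $E\le E_0$, the condition $\Gamma<3$ is not needed and $C_*$ does not depend on $E$. Here $E_0>0$ depends on $W$, $\delta$, $\eta$ and the realization.*

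The first term in (13) is the leakage of the window. For the Hanning window it is $O(a_+/\tau)$, so it only excludes signals concentrated near the ends of the window or just outside it. For $m=d$ and $\tau\ge12ed/\delta$, part (a) makes it smaller than the second term. By (c), the second term only excludes windows in which the amplitude is $e^{4\eta d}$ times smaller than a level reached by time $C_*d$.

The next result shows when the zone $C_*(R+\ln T)\le d\le T/C_*$ is not empty.

**Proposition 1.** *For every $W,v>0$ there is $a_0>0$ such that, almost surely and for large $T$, the following holds. If $0\le r\le T$ and $M_j\le a_0$ for all $j\ge r$, then $R(T)\le r+vT$.*

If $\sum_ii^2q_i(t)^2=o(t^2)$, the hypothesis holds with $r=\lceil vT\rceil$ for every small $v$. Hence **$R(T)=o(T)$ for every packet whose second moment about the origin is sub-ballistic**. This includes the spreading laws reported for all three regimes. For $4E\le a_0^2$ we get $R(T)\le vT$ with no assumption on the motion.

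**Proposition 2.** *If $W\ge11$, then $\Gamma<3$. For all sufficiently large $W$, we have $\Omega_*=\{\pm2\pi f_*\}$ with*
$$f_*=\frac1{2\pi}\sqrt{1+\frac2W}.\tag{15}$$

Since $\eta$ is arbitrarily small, parts (a) and (c) give the exact edge profile whenever $\Gamma<3$:

$$\frac1x\ln M_x\longrightarrow-\gamma_*\qquad\text{as }T\to\infty\text{ with }R(T)+\ln T\ll x\ll T.\tag{16}$$

### 3.1. The edge as a filter

The first lemma concerns only the disorder. It therefore applies to any force, including one that depends on the disorder.

**Lemma 1.** *For every $\eta'>0$ there is $b>0$ such that, almost surely and for large $T$,*
$$|G_J(x,y;1/T+i\omega)|\le\frac{T^b}{1+\omega^2}\,e^{-(\tilde\gamma(\omega)-\eta')|x-y|}$$
*for all intervals $J\subset[1,X]$, all $x,y\in J$ and all real $\omega$.*

*Proof.* By (7) and the bound at large frequencies, it suffices to treat a compact range of $\omega$. Cover it by a grid of spacing $\eta'/(8T)$. There are $O(T^5)$ pairs consisting of a grid point $\omega'$ and an interval $I\subset[1,X]$. For $b'$ large, (F1) and the Borel-Cantelli lemma give
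$$|\Pi_I(i\omega')|\ge e^{(\gamma(\omega')-\eta'/2)|I|}$$
for all such pairs with $|I|\ge b'\ln T$, once $T$ is large.

Let $s=1/T+i\omega$, and let $\omega'$ be the grid point nearest to $\omega$. The $2|I|$ zeros of $\Pi_I$ have the form $i\nu$ with $\nu$ real, and each satisfies $|\omega'-\nu|\le(1+\eta'/8)|s-i\nu|$. Therefore $|\Pi_I(s)|\ge e^{-\eta'|I|/4}|\Pi_I(i\omega')|$. Also $\gamma(\omega')\ge\gamma(\omega)-\eta'/4$ for large $T$. Now (7) gives the claim when $|x-y|>b'\ln T+1$. At shorter distances it follows from the bound on $\|G_J\|$, after increasing $b$. ∎

**Lemma 2.** *Let $0<\mu<\gamma_*$. Almost surely and for large $T$, there is $r\in[R,R+C\ln T]$ such that $M_y\le e^{-\mu(y-r)}$ for all $y\ge r$.*

*Proof.* Lemma 1 and Laplace inversion give, after increasing $b$,
$$|U_{xy}(t)|\le\min\{\sqrt2,\ T^be^{-\mu|x-y|}\}\qquad(0\le t\le T).$$
In particular $\sum_y|U_{xy}|\le C\ln T$.

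Put $\bar M_r=\sup_{j\ge r}M_j$, which is at most $1/T$ for $r\ge R$. For $r+\ell\le x\le X$, Eq. (10) gives
$$M_x\le\kappa T^{b+1}e^{-\mu(\ell-1)}\bar M_r+CT^{-X}+CT(\ln T)\bar M_r^3.$$
With a suitable $\ell=O(\ln T)$, this implies $\bar M_{r+\ell}\le T^{-1/2}\bar M_r+T^{-X/2}$. A number of steps depending only on $b$ brings us to a site $r\le R+C\ln T$ with $\bar M_r\le T^{-2b-3}$.

For this $r$, let $N(t)$ be the maximum of $e^{\mu(x-r)}|q_x(t')|$ over $x\in J$ and $t'\le t$. Equation (10) gives
$$N(t)\le CT^{-b-2}+CT^{b+1}N(t)^3.$$
Since $N$ is continuous and $N(0)=0$, it cannot reach $T^{-b-1}$ when $T$ is large. Sites beyond $X$ are covered by (9). ∎

*Proof of Theorem 1(a).* Take $\mu=\gamma_*-\eta/2$ and $r$ from Lemma 2. That lemma gives the bound on $M_x$, because $r-R=O(\ln T)$ and $d\ge C_*\ln T$. It also gives $|\hat S_y|\le CTe^{-3\mu(y-r)}$ on the line $\sigma=1/T$.

Split the integral in (11) on this line. Define $e^{t/T}Z(t)$ as the part with $\omega\in\Omega(\delta)$. Use Lemma 1 with $\eta'=\eta/2$, and note that $\mu+\Delta<3\mu$. Summing over $y$, we obtain
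$$|Z(t)|\le CT^{b+1}e^{-\mu(x-r)},\qquad|q_x(t)-e^{t/T}Z(t)|\le CT^{b+1}e^{-(\mu+\Delta)(x-r)},$$
the first for all $t$ and the second for $|t|\le T$. Since $\Delta\ge7\eta$, the claim follows for $C_*$ large. ∎

### 3.2. Locking of the fundamental frequency

We use Bohr's inequality [Hörmander, 1954]. If a bounded function $h$ has no spectrum in $(-w,w)$, it has a primitive with the same spectrum that is bounded by $\frac{\pi}{2w}\sup|h|$.

*Proof of Theorem 1(b).* Put $\zeta=e^{-(\gamma_*+6\eta)d}$. We first localize $Z$ in time. Consider the probability density proportional to $(\sin u/u)^{2d}$, where $u=\delta t/(2d)$. Its spectrum lies in $[-\delta,\delta]$. For large $d$, its mass outside $|t|\le6d/\delta$ is at most $e^{-d}$.

Convolve this density with the indicator function of the window enlarged by $6d/\delta$ on each side. The result $\vartheta$ takes values in $[0,1]$. It is at least $1-e^{-d}$ on the window, and at most $e^{-d}$ outside the enlargement by $12d/\delta$. Then $Y=\vartheta Z$ has spectrum in $\Omega(2\delta)$. Part (a) and $\eta\le1/7$ give
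$$\sup_{\mathbb R}|Y|\le C(a_++\zeta),\qquad|q_x-e^{t/T}Y|\le C\zeta\ \text{ on the window}.$$

Let $\phi_Y$ be the Fourier transform of $\chi e^{t/T}Y$. Then $|\phi-\phi_Y|\le C\tau\zeta$. On the window, $\chi$ is a convex combination of exponentials with frequencies of modulus at most $2\pi m/\tau$. So the $2m$-th derivative of $\chi e^{t/T}$ is bounded by $e\,[(2\pi m+1)/\tau]^{2m}$, and all lower derivatives vanish at the ends.

Let $\omega$ be at distance $w\ge\delta$ from $\Omega(2\delta)$. Integrating by parts $2m$ times and applying Bohr's inequality to $e^{-i\omega t}Y$, we get
$$|\phi_Y(\omega)|\le C\tau\left(\frac{12m}{w\tau}\right)^{2m}(a_++\zeta).\tag{17}$$

Suppose that $|\phi|$ has a maximizer outside $\Omega(3\delta)$. Then (17) bounds $|\phi|$, and hence $|\phi_Y|$, at every frequency by a constant times
$$Q=\tau\left(\frac{12m}{\delta\tau}\right)^{2m}a_++\tau\zeta.$$
Use this bound on $\Omega(3\delta)$ and (17) elsewhere. It follows that $\int|\phi_Y|\,d\omega\le CQ$, so Fourier inversion gives $a\le CQ$. For $C_*$ large, $C\tau\zeta\le e^{-(\gamma_*+5\eta)d}$, and this contradicts (13). ∎

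### 3.3. Speed of the front

*Proof of Proposition 1.* Fix $0<\sigma\le\min(1,\gamma_*v/8)$ and let $J=[r+1,X]$. Put $h_j=\kappa G_{[j,X]}(j,j)$. The resolvent identity gives
$$G_J(x,y)=G_J(y,y)\,h_{y+1}\cdots h_x\quad(y<x),\qquad h_j\cdots h_{j'}=\kappa G_{[j,X]}(j',j).$$
By the norm bound and (8), there is $B=B(\sigma)\ge1$ such that
$$|h_j\cdots h_{j'}|\le B\min\{1,\ |\Pi_{[j,j'-1]}|^{-1}\}.$$

Divide the positive sites into blocks $[j,j']$ of length $\ell$. Call a block *good* if $|\Pi_{[j,j'-1]}(\sigma+i\omega)|\ge e^{0.9\gamma_*\ell}$ for all $\omega$. By (F2) and $g\ge\gamma_*$, we can choose $\ell$ so that a block is good with probability at least $0.9$, and $B^2\le e^{0.1\gamma_*\ell}$. If $(y,x]$ contains $k$ good blocks, splitting the product at these blocks gives
$$|G_J(x,y)|\le C(1+\omega^2)^{-1}e^{-0.8\gamma_*\ell k}.$$

Let $\psi_j$ be $0.6\gamma_*\ell$ times the number of good blocks in $[r+1,j]$. Multiply the last bound to the power $3/4$ by (F3) to the power $1/4$, and invert the Laplace transform. This yields
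$$e^{\psi_x-\psi_y}|U_{xy}(t)|\le Ce^{\sigma t-c|x-y|},$$
with deterministic constants. By (9) and (10), the function $N(t)=\max_{j\in J}e^{\psi_j}|q_j(t)|$ satisfies
$$N(t)\le C\int_0^te^{\sigma(t-t')}\left[a_0+a_0^2N(t')\right]dt'.$$
If $Ca_0^2\le\sigma$, Gronwall's inequality gives
$$|q_j(t)|\le Ca_0\,e^{2\sigma t-\psi_j}.\tag{18}$$

By the law of large numbers, $\psi_j\ge0.54\gamma_*(j-r)-o(j)$. Since $\psi$ is nondecreasing, $\psi_j\ge\gamma_*vT/2$ for $j\ge r+\lfloor vT\rfloor$ and large $T$. At these sites (18), together with (9) beyond $X$, gives $M_j\le1/T$. ∎

### 3.4. Absence of cancellation

In this subsection $J=[1,X]$ and $G=G_J$. We begin with a lower bound at a non-optimal rate, which comes from the first arrival of the signal.

**Lemma 3.** *There are $K\ge1$ and $C_0$, depending on $W$ and the initial condition, such that $|\hat q_y(K)|\ge ce^{-C_0y}$ for all $y\in J$ and large $T$.*

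*Proof.* For large real $K$, the matrix $A_J+K^2$ is diagonally dominant, with negative nearest-neighbor entries and diagonal entries at most $2K^2$. Its inverse is therefore positive and satisfies
$$2K^2G(y,j)\ge\kappa G(y,j+1),\qquad2K^2G(y,y)\ge1.$$
With $e^{C_0}=2K^2/\kappa$, this gives $G(y,j)\le e^{C_0(j-1)}G(y,1)$ and $G(y,1)\ge ce^{-C_0y}$.

By (9) and $(6j)!\le3^{6j}[(2j)!]^3$,
$$\int_0^Te^{-Kt}|q_j|^3dt\le CK^{-1}(3c_E/K)^{6j}.$$
These bounds, multiplied by $e^{C_0(j-1)}$, have sum $O(K^{-7})$. The boundary force at $X$, with its weight, tends to zero as $T\to\infty$. On the other hand,
$$\int_0^Te^{-Kt}q_0\,dt=\frac{q_0(0)}K+\frac{p_0(0)}{K^2}+O(K^{-3}),$$
which has modulus at least $cK^{-2}$ because site $0$ is excited. For large $K$, the force $\kappa q_0$ thus dominates the sum in (11). ∎

We now show that an anomalously small amplitude at one site would force ever faster decay at smaller distances, until Lemma 3 is violated.

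*Proof of Theorem 1(c).* Put $\varepsilon=1/C_*$, so that $R\le\varepsilon x$, $\ln T\le\varepsilon x$ and $x\le2\varepsilon T$. We write $u\lesssim u'$ if $u\le e^{C\varepsilon x}u'$ for large $T$, with $C$ independent of $\varepsilon$. This notation absorbs powers of $T$, factors $e^{CR}$ and the error in (F2). We choose $\varepsilon$ last.

Assume that (14) fails. For any fixed $\sigma_0>0$ and small $\varepsilon$, times beyond $d/\varepsilon$ contribute negligibly to the Laplace transform. Therefore
$$|\hat q_x(s)|\lesssim e^{-(\gamma_*+\eta)x}\qquad(\sigma\ge\sigma_0).\tag{19}$$

Define the entire functions
$$F_y(s)=\sum_{j=1}^y\Pi_{[1,j-1]}(s)\,\hat S_j(s).$$
By (8) and (11),
$$\hat q_y=\frac{G(y,y)}{\Pi_{[1,y-1]}}\,F_y+\sum_{j>y}G(y,j)\hat S_j.\tag{20}$$

*Step 1: choice of parameters.* Choose $\alpha\in(1,\frac32]$ with $\alpha\Gamma<3$, and put $\beta_k=\gamma_*\alpha^{k-1}$. Then $\beta_0<\gamma_*=\beta_1$ and $3\beta_0\ge2\gamma_*$. Fix $n$ with $\beta_n>C_0$, and a positive $\omega_*\in\Omega_*$.

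Let $I_k$ be the smallest interval containing $\{\omega\ge0:\gamma(\omega)\le\beta_{k+1}\}$. It contains $\omega_*$. By (6), $\gamma\le\Gamma\alpha\beta_k<3\beta_k$ on $I_k$. By continuity there is $\bar\sigma\in(0,\frac12)$ such that, for $0\le\sigma\le\bar\sigma$ and $0\le k<n$,
$$g(s)<3\beta_k\ \text{ if }\operatorname{dist}(\omega,I_k)\le\bar\sigma,\qquad g(s)\le\gamma_*+\tfrac\eta2\ \text{ if }|\omega-\omega_*|\le\bar\sigma.$$
Put $\sigma_k=4^{k-n-1}\bar\sigma$. We prove by induction that there are $c_k>0$, independent of $\varepsilon$, such that
$$e^{-\sigma_kt}|q_y(t)|\lesssim e^{-\beta_ky}+e^{-c_kx}\qquad(y\ge1,\ 0\le t\le T).\tag{21}$$
For $k=0$ this holds because Lemma 2 gives
$$M_y\lesssim e^{-\beta_0y}.\tag{22}$$

Assume (21) for some $k<n$, and put $y_k=\lfloor x\min(1,c_k/\beta_k)\rfloor$. Since the force is cubic,
$$|\hat S_j(s)|\lesssim e^{-3\beta_kj}+e^{-3c_kx}\qquad(\sigma\ge3\sigma_k).\tag{23}$$
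The first term dominates for $j\le y_k$.

*Step 2: analytic continuation.* By (F2) and (23), $|F_{y_k}|\lesssim1$ on the rectangle
$$\mathcal R_k=\{3\sigma_k<\sigma<\bar\sigma,\ \operatorname{dist}(\omega,I_k)<\bar\sigma\}.$$

Consider the open part of $\mathcal R_k$ where $|\omega-\omega_*|<\bar\sigma$. There the spectral theorem gives $|G(x,x)|\ge|\operatorname{Im}G(x,x)|\ge c$. We apply (20) with $y=x$ and use (19), (22) and (F2):
$$|F_x|\lesssim e^{(\gamma_*+\eta/2)x}\left(e^{-(\gamma_*+\eta)x}+e^{-2\gamma_*x}\right)\lesssim e^{-\eta x/2}.$$
On the same set, (22) gives $|F_x-F_{y_k}|\lesssim e^{-\gamma_*y_k/2}$. Thus $|F_{y_k}|\lesssim e^{-cx}$ on a fixed open subset of $\mathcal R_k$.

The two-constants theorem for analytic functions extends this estimate, with a smaller $c$, to any fixed compact subset of $\mathcal R_k$. In particular,
$$|F_{y_k}(\sigma_{k+1}+i\omega)|\lesssim e^{-cx}\qquad(|\omega|\in I_k).\tag{24}$$
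Negative $\omega$ are covered by complex conjugation.

*Step 3: improved decay.* Let $y\le y_k$ and $s=\sigma_{k+1}+i\omega$.

If $g(s)>\beta_{k+1}$, we use (11) directly. For sites $j\le x$ we apply (7), (F2) and (23), with the deterministic determinant bound at large $|\omega|$. For $j>x$ we apply the norm bound and (22). Since $\beta_{k+1}<3\beta_k$, we obtain
$$|\hat q_y(s)|\lesssim(1+\omega^2)^{-1}\left(e^{-\beta_{k+1}y}+e^{-cx}\right).\tag{25}$$

If $g(s)\le\beta_{k+1}$, then $\gamma(\omega)\le\beta_{k+1}$, so $|\omega|\in I_k$. By (23) and (24),
$$|F_y|\le|F_{y_k}|+|F_{y_k}-F_y|\lesssim e^{-cx}+e^{(g(s)-3\beta_k)y}.$$
Equation (20) then gives $|\hat q_y|\lesssim e^{-3\beta_ky}+e^{-cx}$. As $I_k$ is bounded, (25) holds again.

Laplace inversion gives (21) at level $k+1$ for $y\le y_k$. For $y>y_k$ it follows from (22). This closes the induction.

*Step 4: contradiction.* Take $y=\lfloor x\min(1,c_n/\beta_n)\rfloor$. Since $K>\sigma_n$ and $x\le2\varepsilon T$, Eq. (21) gives $|\hat q_y(K)|\lesssim e^{-\beta_ny}$ for small $\varepsilon$. Lemma 3 then implies $(\beta_n-C_0)y\le C\varepsilon x$. This is false for small $\varepsilon$, which proves (14) when $\Gamma<3$.

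*Small energies.* Fix one point $s$ with $\operatorname{Re}s>0$, $\operatorname{Im}s=\omega_*$ and $g(s)\le\gamma_*+\eta/2$. For small $E$, apply (18) with $r=0$, $a_0=2\sqrt E$ and $6\sigma<\operatorname{Re}s$. It gives $|q_j(t)|\le C\sqrt E\,e^{2\sigma t-\gamma_*j/2}$, where $C$ depends on the realization but not on $E$ or $T$. By (F2),
$$F_x(s)=\kappa\int_0^Te^{-st}q_0\,dt+O(E^{3/2}).$$

As $E\to0$, the bounded function $q_0/\sqrt E$ converges locally uniformly to the corresponding solution of the linear equation. The Laplace transform of that solution is $\sqrt2\,G_{\mathbb Z}(0,0;s)$, which has nonzero imaginary part. So for each small $E$, $F_x(s)$ stays away from zero as $T\to\infty$. Equation (20) gives $|\hat q_x(s)|\ge e^{-(\gamma_*+\eta/2+o(1))x}$. This contradicts (19), taken with $\sigma_0=\operatorname{Re}s$, for an $\varepsilon$ that does not depend on $E$. ∎

### 3.5. The selected frequency

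*Proof of Proposition 2.* Since $\rho\le1$,
$$\gamma(\omega)\ge\ln W+\int_{-1/2}^{1/2}\ln|u|\,du=\ln\frac W{2e}.$$
The function $\lambda_0\mapsto\int|\lambda-\lambda_0|\rho\,d\lambda$ is convex and equals $\frac12+2\kappa$ at both band edges. Jensen's inequality therefore gives $\gamma(\omega)\le\ln(W/2+2)$ when $\omega^2$ is in the band. When $\omega^2$ is outside the band, monotonicity makes the ratio in (6) at most $1$. For $W\ge11$ we have $(W/2e)^3>W/2+2$, and so $\Gamma<3$.

Now regard $\gamma$ as an even function of $z=\omega^2-1-2\kappa$. As $\kappa\to0$, the centered density of states converges weakly to the uniform density on $[-\frac12,\frac12]$ and stays bounded by $1$. Hence $\gamma-\ln W$ converges locally uniformly to
$$\Phi(z)=\int_{-1/2}^{1/2}\ln|u-z|\,du.$$
This function increases strictly with $|z|$, so all minimizers of $\gamma$ satisfy $|z|\le\frac18$ when $W$ is large.

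To study this interval we use the expansion of Constantinescu et al. [1984]. For large $\operatorname{Im}z$, the averaged diagonal resolvent is a sum over closed nearest-neighbor walks. A walk with $l$ steps has weight $\kappa^l\prod_j\mathcal J_{l_j}(z)$, where $l_j$ counts its visits to site $j$, $\sum_jl_j=l+1$, and
$$\mathcal J_k(z)=\int_{-1/2}^{1/2}(u-z)^{-k}du.$$
Move the contour to the lower semicircle $|u|=\frac12$. Then $\mathcal J_k$ is analytic, with $|\mathcal J_k|\le(2\pi)^k$, on the disc $|z|<\frac14$ and the half-strip above it. There are at most $2^l$ walks with $l$ steps. For small $\kappa$, the series thus converges on this domain and equals $\mathcal J_1+O(\kappa^2)$.

By (5), $d\gamma/dz$ is minus the real part of this sum. Cauchy's estimate gives
$$\frac{d^2\gamma}{dz^2}=\Phi''(z)+O(\kappa^2)\ge4-O(\kappa^2)\qquad(|z|\le\tfrac18).$$
An even, strictly convex function has its only minimum at $z=0$, which is (15). ∎

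## 4. Summary and discussion

We have determined the amplitude and the frequency content of the far edges of a nonlinear wave packet, at arbitrary energy and arbitrarily large times. When $\Gamma<3$, the edge of every sub-ballistic packet decays at exactly the smallest linear rate, Eq. (16). Its fundamental frequency lies near the least localized frequencies in every window satisfying (13).

For large $W$, suppose that $f_*$ is interior to a frequency bin and that $\delta$ is small. Then all these windows, at all these sites, register the same bin. This is the complete frequency locking measured by Skokos, Gerlach and Flach [2021], now with an explicit frequency that does not depend on the realization, the energy or the spreading regime. At $W=4$, formula (15) gives $0.195$, close to the highly populated frequencies near $0.19$ that they report.

Locking does not mean that the edge is exactly regular. Equation (2) expresses $q_{i-1}$ as a polynomial in $q_i$, $\ddot q_i$ and $q_{i+1}$, and likewise in the other direction. If two adjacent oscillators were quasiperiodic, all oscillators would be. The edge of a chaotic packet appears regular because the disorder removes all but a narrow band of the signal.

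The results have three limits. First, we have proved $\Gamma<3$ only for $W\ge11$, and (15) only for large $W$. Computed localization lengths show a single hump around the band center [Kramer & MacKinnon, 1993; Krimer & Flach, 2010], which corresponds to $\Gamma\approx1$, but this is not a proof. At the simulated values $W=3,4$, parts (a) and (b) of Theorem 1 hold as stated, while part (c) is unconditional only for single-site excitations of small energy. Second, the estimates are asymptotic, and we do not claim useful constants for lattices of a few thousand sites. Third, they do not decide whether chaos persists in the core.
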